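\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\bf\large On tetravalent half-arc-transitive graphs of odd girth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A group of automorphisms of a graph is {\em half-arc-transitive} if it has one orbit on vertices, one on edges and two on arcs. Anton\v ci\v c and \v Sparl proved that, for tetravalent graphs of girth $5$, the vertex stabilizers of such a group have order at most $4$, and that order $4$ forces all $5$-cycles to be directed. We extend this to every odd girth $g\geq 5$. The abelian stabilizers that occur are exactly the groups $\ZZ_2^s$ with $1\leq s\leq\lfloor 3g/8\rfloor+1$, each of them occurs for infinitely many half-arc-transitive graphs, and the largest one forces all $g$-cycles to be directed. The same bound holds for nonabelian stabilizers when $g\leq 7$, but fails for infinitely many $g$. Every stabilizer has order at most $2^{3(g+1)/4}$, while for even girth there is no bound. We also settle the two existence questions of Anton\v ci\v c and \v Sparl on graphs of girth $5$.
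\end{abstract}

\begin{quotation}
Math. Subj. Class.: 05C25, 05C38, 20B25.
\end{quotation}

\section{Introduction}

Unless we say otherwise, our graphs are finite, simple and connected. The terminology is explained in Section~\ref{sec:prelim}.

The vertex stabilizers of half-arc-transitive groups on tetravalent graphs were described by Maru\v si\v c and Nedela~\cite{MN01}. They are $2$-groups of class at most $2$ and of unbounded order. All of them also occur when the group is required to be the full automorphism group. Maru\v si\v c~\cite{M05} proved this for the abelian ones and Zhou~\cite{Z25} completed the general case. Xie and Zhang~\cite{XZ} recently extended this to all even valences, with graphs of arbitrarily large girth.

Less is known once the girth is prescribed. Nedela and \v Sir\'a\v n~\cite[Theorem~1.1]{NS} showed that for every $g\geq 3$ there are infinitely many tetravalent half-arc-transitive graphs of girth $g$ with stabilizer $\ZZ_2$. Girths $3$ and $4$ are treated in~\cite{MN02,MX,PW}. For girth $5$, Anton\v ci\v c and \v Sparl~\cite{AS} proved that stabilizers have order at most $4$ and that all $5$-cycles are directed, except in two graphs, where the stabilizers have order $2$. They asked whether order $4$ is possible for a half-arc-transitive graph of girth $5$, and whether a tetravalent graph of girth $5$ can admit more than two half-arc-transitive groups~\cite[Questions~6.8 and~6.9]{AS}.
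\medskip

Here we consider all odd girths at once. Let $G$ be half-arc-transitive on a tetravalent graph and write $|G_v|=2^s$. We first show that a cycle of odd length $\ell$ forces $s\leq \ell-1$, which is optimal for every $\ell$ (see Theorem~\ref{the:odd}). If the girth $g\geq 5$ is odd and $G_v$ is abelian, we obtain
$$
s\leq\lfloor 3g/8\rfloor+1,
$$
with equality only if all $g$-cycles are directed. Every value of $s$ in this range is realized by infinitely many half-arc-transitive graphs of girth $g$ (see Theorem~\ref{the:abelian}). This also gives the exact bound for solvable groups $G$.

It is natural to expect that the hypothesis on $G_v$ can be dropped. We prove that it can for $g=7$, but that it cannot for $g=15$ or for any odd multiple $g$ of $21$, where $s=3g/7$ occurs. Without any hypothesis we prove $s\leq 3(g+1)/4$, and we show that $s$ is unbounded for every even girth (see Theorem~\ref{the:M}). The exact maximum over nonabelian stabilizers is left open for odd $g\geq 9$. In the last section we return to girth $5$ and answer the two questions above, the first positively and the second negatively (see Corollary~\ref{cor:Q1} and Theorem~\ref{the:Q2}).

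\section{Preliminaries}
\label{sec:prelim}

Let $\G$ be a tetravalent graph and let $G\leq\Aut(\G)$ be half-arc-transitive. If $G=\Aut(\G)$, the graph itself is called {\em half-arc-transitive}. We orient the edges by one of the two $G$-orbits of arcs and write $u\to v$ for its members. Every vertex then has two in-neighbors and two out-neighbors.

A step of a walk is {\em forward} or {\em backward} according as it follows the orientation or not, and the {\em weight} of the walk is the number of forward steps minus the number of backward steps. A {\em $k$-arc} is a walk consisting of $k$ forward steps. An internal vertex of a path, or a vertex of a cycle, is a {\em source} ({\em sink}) if it is the tail (head) of both of its edges on that path or cycle. In either case it is a {\em turn}. A cycle is {\em directed} if it has no turns, {\em undirected} otherwise, and {\em alternating} if all its vertices are turns.

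Stabilizers of walks are always pointwise. Adding a step to a walk divides the order of its stabilizer by at most $2$, and leaves the stabilizer unchanged if the step creates a turn. The dihedral group of order $n$ is denoted by $D_n$.

We use the following theorem of Maru\v si\v c and Nedela~\cite{MN01}, which rests on work of Glauberman. We state it as in~\cite[Section~3.2]{PSV}.

\begin{proposition}\label{pro:MN}
Let $s$ be the largest integer such that $G$ is transitive on $s$-arcs. Then $|G_v|=2^s$, so $G$ is regular on $s$-arcs. Moreover, there are integers $e,f$ with $e+f=s$ and $0\leq f\leq s/3$, an element $t\in G$ with $v\to v^t$, and involutions $x_i=x_0^{t^i}$, such that $G_v=\la x_0,\ldots,x_{s-1}\ra$ and
$$
[x_i,x_j]=1\ \text{ if } 0<j-i<e,\qquad [x_i,x_j]\in\la x_{i+f},\ldots,x_{j-f}\ra\ \text{ if } e\leq j-i<s.
$$
\end{proposition}

We keep the notation $s,e,f$, and take $f=0$ when $G_v$ is abelian. Let $U_v$ be the subgroup fixing all $f$-arcs that end at $v$, and let $Z_v$ be the subgroup fixing all $f$-arcs that start or end at $v$.

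\begin{lemma}\label{lem:local}
The following hold for every vertex $v$.
\begin{itemize}
\item[(i)] If $j\leq f$, an element of $G$ fixing one $j$-arc ending (starting) at $v$ fixes all of them.
\item[(ii)] The group $U_v$ is abelian and acts regularly on the $e$-arcs starting at $v$.
\item[(iii)] The group $Z_v$ is central in $G_v$, has order $2^{e-f}>1$, and fixes all vertices at distance at most $f$ from $v$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:MN} the group $Z=\la x_f,\ldots,x_{e-1}\ra$ is central in $G_v$ and contains $G_v'$, so every subgroup of $G_v$ containing $Z$ is normal. The abelian groups $\la x_0,\ldots,x_{e-1}\ra$ and $\la x_f,\ldots,x_{s-1}\ra$ are the stabilizers of the $f$-arcs $(v^{t^{-f}},\ldots,v)$ and $(v,\ldots,v^{t^f})$, and they meet in $Z$. As $G$ is regular on $s$-arcs, this gives (i), (ii) and $Z_v=Z$.

For $x\in G_v$ let $\alpha_v(x)$ be the largest $j\leq f$ such that $x$ fixes the $j$-arcs ending at $v$, and define $\beta_v(x)$ in the same way for $j$-arcs starting at $v$. If $u\to v$ and $x$ fixes $u$ and $v$, then (i) gives
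\begin{equation}\label{eq:alpha}
\alpha_v(x)\geq\min\{f,\alpha_u(x)+1\}\qquad\text{and}\qquad \alpha_u(x)\geq\alpha_v(x)-1.
\end{equation}
The same holds for $\beta$ with $u$ and $v$ interchanged. Thus $\min\{\alpha,\beta\}$ drops by at most $1$ in each step of a walk, and while it is positive $x$ fixes the next vertex. This completes (iii).
\end{proof}

The girth enters through the next lemma, whose first part is the classical argument of Tutte.

\begin{lemma}\label{lem:girth}
Suppose that $\G$ has girth $g$.
\begin{itemize}
\item[(i)] An automorphism fixing a subpath of length greater than $g/2$ of a $g$-cycle fixes the whole cycle.
\item[(ii)] Let $x,y$ be commuting automorphisms and let $P=(u_0,\ldots,u_d)$ be a path, $d\geq 1$. If $x$ fixes $u_0$ but not $u_1$, and $y$ fixes $u_d$ but not $u_{d-1}$, then $g\leq 4d$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the rest of the cycle and its image are paths of length less than $g/2$ with the same ends, so they coincide. In (ii), follow $P$, the reverse of $P^y$, then $P^{xy}=P^{yx}$, and finally the reverse of $P^x$. This is a closed walk of length $4d$, and by assumption it does not backtrack at any of the four junctions.
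\end{proof}

Some of our examples will be quotients of infinite graphs. This use of residual finiteness is standard (compare~\cite{XZ}). Recall that amalgams and HNN extensions of finite groups are virtually free~\cite{Serre}, and hence residually finite.

\begin{lemma}\label{lem:quot}
Let $X$ be an infinite connected tetravalent graph of finite girth $g$, and let $\tilde G\leq\Aut(X)$ be residually finite and half-arc-transitive, with finite vertex stabilizer $H$. Then infinitely many finite tetravalent graphs of girth $g$ admit a half-arc-transitive group with vertex stabilizer isomorphic to $H$.
\end{lemma}

\begin{proof}
Let $H=\tilde G_v$ and take $R\geq g$ so large that $H$ is faithful on the ball of radius $R$ around $v$. Only finitely many elements of $\tilde G$ move $v$ by distance at most $2R+1$. Choose a normal subgroup $N$ of finite index containing none of them except $1$. Then $X\to X/N$ is an isomorphism on all balls of radius $R$. Hence $X/N$ has girth $g$, and $\tilde G/N$ acts on it faithfully and half-arc-transitively with stabilizer $HN/N\cong H$. Now let $R$ grow.
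\end{proof}

\section{Cycles of odd length}
\label{sec:odd}

In this section $\G$ and $G$ are as above and $C=(v_0,v_1,\ldots,v_\ell=v_0)$ is a closed walk of nonzero weight $w$, for instance a cycle of odd length. Reversing $C$ if necessary we assume $w>0$. Let $b=(\ell-w)/2$ be its number of backward steps and let $K$ be its stabilizer in $G$.

We extend $(v_i)$ periodically to all $i\in\ZZ$ and choose integers $h_i$ such that $h_{i+1}-h_i$ is $1$ for a forward step and $-1$ for a backward step. Thus $h_{i+\ell}=h_i+w$. Induction using~\eqref{eq:alpha} shows that if $j\leq i$ and $x\in G$ fixes $v_j,\ldots,v_i$, then
\begin{equation}\label{eq:depth}
\alpha_{v_i}(x)\geq\min\Bigl\{h_i-h_j,\ f+h_i-\max_{j\leq k\leq i}h_k\Bigr\}.
\end{equation}
For $1\neq x\in U_v$ let $\rho_v(x)$ be the largest $j$ such that $x$ fixes some $j$-arc starting at $v$. By Lemma~\ref{lem:local}(ii), $\rho_v(x)<e$ and $x$ fixes {\em all} $\rho_v(x)$-arcs starting at $v$.

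\begin{lemma}\label{lem:rho}
If $u\to v$, then $U_u\cap G_v=U_u\cap U_v$ has index $2$ in $U_v$, and each of its nontrivial elements $x$ satisfies $\rho_u(x)=\rho_v(x)+1$. Consequently $U_{v_0}\cap\cdots\cap U_{v_\ell}=1$.
\end{lemma}

\begin{proof}
Take an $(f+1)$-arc whose last step is $u\to v$. By Lemma~\ref{lem:local}(i), $U_u$ and $U_v$ are the stabilizers of its initial and terminal $f$-arcs, which gives the first claim. An element of $U_u\cap U_v$ fixes a $j$-arc starting at $v$ if and only if it fixes its extension to a $(j+1)$-arc starting at $u$, which gives the second. A nontrivial $x$ lying in all the $U_{v_i}$ would therefore satisfy $\rho_{v_0}(x)=\rho_{v_0}(x)+w$.
\end{proof}

\begin{lemma}\label{lem:count}
We have $|K|\leq 2^b$ and $e\leq\ell-b$. If $C$ is a shortest cycle of $\G$ and $\ell$ is odd, then $e\leq(\ell+1)/2$.
\end{lemma}

\begin{proof}
Shift the indices so that the periodic sequence $h_i-iw/\ell$ is largest at $i=0$, and let $h_0=0$. Then $h_i\leq iw/\ell$ for all $i$.

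For a subgroup $L\leq U_{v_0}$ put $L_i=L\cap U_{v_1}\cap\cdots\cap U_{v_i}$. By Lemma~\ref{lem:rho} we have $L_\ell=1$ and $|L_i:L_{i+1}|\leq 2$ at a backward step, while at a forward step $L_{i+1}=L_i$ provided that $L_i$ fixes $v_{i+1}$. So $|L|\leq 2^b$ whenever this proviso holds at all forward steps with $0\leq i<\ell$. We apply this three times.

By~\eqref{eq:depth} with $i=0$ and $j$ sufficiently negative, $K\leq U_{v_0}$. Taking $L=K$ gives $|K|\leq 2^b$.

Next let $r=w$, so that $h_i\leq r$ for $0\leq i\leq\ell$. To prove $e\leq r+b=\ell-b$ we may assume $r<e$. Let $L$ be the stabilizer in $U_{v_0}$ of an $r$-arc starting at $v_0$, so $|L|=2^{e-r}$. If $v_i\to v_{i+1}$ and $1\neq x\in L_i$, then
$$
\rho_{v_i}(x)=\rho_{v_0}(x)-h_i\geq r-h_{i+1}+1\geq 1,
$$
so $x$ fixes $v_{i+1}$. Hence $e-r\leq b$.

For the last claim repeat this with $r=(w+1)/2$. Now $h_i\leq r$ for $0\leq i\leq(\ell+1)/2$, so the proviso holds for the first $(\ell+1)/2$ steps. It holds for the remaining ones because $L_{(\ell+1)/2}\leq K$ by Lemma~\ref{lem:girth}(i). Thus $e\leq r+b=(\ell+1)/2$.
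\end{proof}

\begin{theorem}\label{the:odd}
Let $G$ be half-arc-transitive on a tetravalent graph $\G$. If $\G$ has a cycle of odd length $\ell$, or any closed walk of length $\ell$ and nonzero weight, then $|G_v|\leq 2^{\ell-1}$. This bound is attained for every $\ell\geq 3$.
\end{theorem}

\begin{proof}
If $f<b$, then $s=e+f\leq\ell-1$ by Lemma~\ref{lem:count}. Suppose that $f\geq b$. Shift the indices so that $-1$ is the largest $i$ with $h_i<0$. Then $h_0=0$, all $h_i$ with $i\geq 0$ are nonnegative, and the last step of $C$ is forward.

If $0\leq i<\ell$ and the step from $v_i$ to $v_{i+1}$ is backward, then $h_i\geq 1$ and at most $b-1$ backward steps precede it. By~\eqref{eq:depth}, an element fixing $v_0,\ldots,v_i$ then has $\alpha_{v_i}\geq 1$, and so fixes $v_{i+1}$. The last step imposes no condition either, since $v_\ell=v_0$. Therefore $|G_{v_0}:K|\leq 2^{\ell-b-1}$, and Lemma~\ref{lem:count} gives the bound.

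Equality holds for $\ZZ_2\wr\ZZ_\ell$ acting on the lexicographic product $C_\ell[2K_1]$.
\end{proof}

\section{Vertex stabilizers in graphs of odd girth}
\label{sec:upper}

We now assume that the girth $g$ of $\G$ is odd. As before, $C=(v_0,\ldots,v_g=v_0)$ denotes a $g$-cycle and $K$ its stabilizer.

\begin{proposition}\label{pro:general}
We have $s\leq 3(g+1)/4$. If $K=1$, and in particular if $C$ is directed, then $s+e<3g/4+2$, and so $s<(9g+24)/20$.
\end{proposition}

\begin{proof}
Since $e\geq 2s/3$, the first claim follows from Lemma~\ref{lem:count}. If $C$ is directed, then $K$ fixes an $s$-arc and so is trivial.

Suppose that $K=1$. By Lemma~\ref{lem:local}(iii), some nontrivial $x\in Z_{v_0}$ fixes $v_0,v_{-1},\ldots,v_{-p}$ with $p\geq f+(e-f-1)=e-1$. Some nontrivial $y\in G_{v_0}$ fixes $v_0,v_1,\ldots,v_q$ with $q\geq s-1$. Take $p$ and $q$ maximal. By Lemma~\ref{lem:girth}(i) both are at most $(g-1)/2$, so $(v_q,\ldots,v_{g-p})$ is a path of positive length. As $x$ and $y$ commute, Lemma~\ref{lem:girth}(ii) gives $g\leq 4(g-p-q)$. Since $g$ is odd,
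\begin{equation}\label{eq:pq}
p+q<3g/4,
\end{equation}
and the remaining claims follow.
\end{proof}

For undirected cycles we can gain a little more.

\begin{lemma}\label{lem:turn}
Suppose that $G_v$ is abelian and $s\geq 2$, or that $f\geq 2$. Then the stabilizer of a path $(u_0,\ldots,u_4)$ with a turn at $u_2$ has order at least $2^{s-2}$.
\end{lemma}

\begin{proof}
This is clear if there is a second turn. Otherwise the path consists of two $2$-arcs which both start, or both end, at $u_2$. They lie in one $G_{u_2}$-orbit and their stabilizers are normal in $G_{u_2}$, so these stabilizers coincide.
\end{proof}

\begin{proposition}\label{pro:abelian}
Let $g\geq 5$ and let $G_v$ be abelian. Then $s\leq\lfloor 3g/8\rfloor+1$, and in the case of equality all $g$-cycles are directed.
\end{proposition}

\begin{proof}
Here $e=s$ and $U_v=G_v$, so $K=1$ by Lemma~\ref{lem:rho}. Proposition~\ref{pro:general} gives $s<3g/8+1$.

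For $g=5$ the second claim is~\cite[Proposition~5.2]{AS}. Let $g\geq 7$ and $s=\lfloor 3g/8\rfloor+1\geq 3$, and suppose that $C$ has a turn, say at $v_2$. By Lemma~\ref{lem:turn}, the element $y$ in the proof of Proposition~\ref{pro:general} can be chosen with $q\geq s+1$. Then~\eqref{eq:pq} gives $s<3g/8$, a contradiction.
\end{proof}

For $g=5$ this bound holds for all stabilizers by~\cite[Proposition~5.2 and Corollary~6.2]{AS}. The same is true for the next odd girth.

\begin{proposition}\label{pro:seven}
If $g=7$, then $|G_v|\leq 8$.
\end{proposition}

\begin{proof}
Suppose that $s\geq 4$. Then $G_v$ is nonabelian by Proposition~\ref{pro:abelian} and $e\leq 4$ by Lemma~\ref{lem:count}, so $(s,f)$ is $(4,1)$, $(5,1)$ or $(6,2)$. By Lemma~\ref{lem:girth}(i), $K$ is the stabilizer of every subpath of $C$ of length $4$.

Assume first that $C$ is directed. Then $K=1$, and $(s,f)=(4,1)$ by Proposition~\ref{pro:general}, so edge stabilizers are abelian. Let $y_i$ be the nontrivial element fixing $v_{i-3},\ldots,v_i$. It moves $v_{i-4}$ and $v_{i+1}$. The element $y_5$ has a common fixed edge with each of $y_0$ and $y_3$, and so commutes with $z=[y_0,y_3]$. Lemma~\ref{lem:girth}(ii), applied to the edge $v_3v_4$, shows that $z\neq 1$. As $z\in G_{v_0}'\leq Z_{v_0}$, it fixes $v_6,v_0,v_1$, and therefore moves $v_2$ or $v_5$. Applying Lemma~\ref{lem:girth}(ii) to $z$, $y_5$ and the edge $v_1v_2$ or $v_6v_5$, respectively, gives $g\leq 4$, a contradiction.

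So $C$ is undirected. If $(s,f)=(6,2)$, then $|K|\geq 16$ by Lemma~\ref{lem:turn}, contrary to $|K|\leq 2^b\leq 8$. Hence $f=1$. Let $m\in\{1,2,3\}$ be the number of sources of $C$. Each $U_{v_i}$ has index $2$ in $G_{v_i}$, and it contains $K$ unless $v_i$ is a source. Thus $|K|\leq 2^m$ by Lemma~\ref{lem:rho}.

Write $|G_{v_0}:K|=2^c$. If three consecutive vertices of $C$ include $j$ turns then $c\leq 4-j$, and if $C$ contains a $k$-arc with $k\leq 4$ then $c\geq k$. For $m=1$ this gives $4\leq c\leq 3$, and for $m=3$ it gives $2\leq c\leq 1$. So $m=2$. Then $c\leq 2$, which forces $s=4$ and $|K|=4$, and the four maximal directed subpaths of $C$ have lengths $2,2,2,1$. The group $K$ is the stabilizer of each of these three $2$-arcs.

Two of them end at a common sink $v$. An element of $G_v$ mapping one to the other normalizes $K$ and lies outside the abelian subgroup $U_v\geq K$ of index $2$. So the stabilizer of a $2$-arc ending at $v$ is normal in $G_v$. Two of the $2$-arcs also start at a common source, so by the symmetric argument and transitivity the same holds for a $2$-arc starting at $v$. These two normal subgroups of order $4$ meet trivially, making $G_v$ abelian, a contradiction.
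\end{proof}

\section{Half-arc-transitive graphs with abelian stabilizers}
\label{sec:coxeter}

In this section we show that Proposition~\ref{pro:abelian} is best possible. Fix an odd $g\geq 5$ and an integer $s$ with $2\leq s\leq\lfloor 3g/8\rfloor+1$, and put $d=g-2s+2$. Then $4d>g$. As $d$ is odd, it follows that $d\geq 3$, that is, $g\geq 2s+1$. Consider the right-angled Coxeter group
$$
W=\la a_i\ (i\in\ZZ_g)\mid a_i^2,\ [a_i,a_{i+j}]\ (i\in\ZZ_g,\ 0<j<s)\ra,
$$
its subgroups $H_i=\la a_i,\ldots,a_{i+s-1}\ra\cong\ZZ_2^s$, and its automorphisms $\theta\colon a_i\mapsto a_{i+1}$ and $\iota\colon a_i\mapsto a_{-i}$.

Call a normal subgroup $N$ of $W$ {\em admissible} if it is $\theta$-invariant and contained in $W'$. For such $N$ let $\G_N$ be the possibly infinite graph with vertices $(i,H_iNx)$ and oriented edges
$$
(i,H_iNx)\to(i+1,H_{i+1}Nx)\qquad(i\in\ZZ_g,\ x\in W).
$$
(The graph $\G_{W'}$ is one of the graphs of Praeger and Xu~\cite{PX}.) The $a_i$ generate $W$ and are independent modulo $W'$. Hence $\G_N$ is connected and tetravalent, and $G_N=(W/N)\rtimes\la\theta\ra$ acts on it faithfully and half-arc-transitively with vertex stabilizer $\ZZ_2^s$. The vertices $o_i=(i,H_iN)$ form a directed $g$-cycle, and the weight of every closed walk is divisible by $g$.

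\begin{lemma}\label{lem:universal}
The graph $\G_1$, corresponding to $N=1$, has girth $g$.
\end{lemma}

\begin{proof}
Suppose that $(z_1,\ldots,z_\ell)$ is a cycle with $\ell<g$. It has weight $0$. After applying a power of $\theta$ we may therefore regard the first coordinates $h_k$ of the $z_k$ as integers in an interval $[0,h]$, where $h\leq(g-1)/2$. As $h+s-1<g$, the generators $a_0,\ldots,a_{h+s-1}$ are distinct.

Taking $k$ modulo $\ell$, choose $y_k$ in the intersection of the cosets defining $z_k$ and $z_{k+1}$, and put $c_k=y_ky_{k-1}^{-1}\in H_{h_k}$. Then $c_\ell\cdots c_1=1$, and $c_k\notin H_{h_{k+1}}$ whenever $z_k$ is a turn. Writing each $c_k$ in the generators of $H_{h_k}$ turns $c_\ell\cdots c_1$ into a word $\omega$.

Let $W^*$ be the group generated by involutions $a_0,\ldots,a_{h+s-1}$ subject only to $[a_i,a_j]=1$ for integers $i,j$ with $|i-j|<s$. This is the iterated amalgam of $H_0,\ldots,H_h$ along the subgroups $H_i\cap H_{i+1}$. The word $\omega$ is nontrivial in $W^*$, for otherwise the products $c_k\cdots c_1$ would give a closed walk without backtracking in the Bass--Serre tree of this amalgam.

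By Tits' solution of the word problem (see~\cite{Davis}), a word which is trivial in $W$ can be reduced to the empty word by swapping adjacent commuting letters and deleting pairs of adjacent equal letters. Pair the letters of $\omega$ that are deleted together. If two pairs interlace, then at some stage a letter of one is swapped with a letter of the other, so these letters commute in $W$. If they always commuted in $W^*$ as well, then repeatedly cancelling a pair at minimal distance would show that $\omega=1$ in $W^*$.

So some pair of letters $a_i$ interlaces with a pair of letters $a_j$, where $j-i\geq g-s+1$. But $a_i$ can occur in $c_k$ only if $h_k\leq i$, and $a_j$ only if $h_k\geq j-s+1\geq i+d$. The cycle thus passes at least four times between the levels $i$ and $i+d$. Hence $\ell\geq 4d>g$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:N0}
There is an admissible $N_0$ such that $W/N_0$ is a finite $2$-group and $\G_N$ has girth $g$ for every admissible $N\leq N_0$.
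\end{lemma}

\begin{proof}
In the standard reflection representation of $W$, which is faithful~\cite{Davis}, the $a_i$ are integer matrices congruent to the identity modulo $2$. Intersecting $W'$ with the kernels of reduction modulo $2^k$ therefore gives a descending chain of admissible subgroups of $2$-power index with trivial intersection. Let $N_0$ be one of them containing no nontrivial element that moves a given vertex of $\G_1$ by distance less than $g$. For $N\leq N_0$, a cycle of length less than $g$ in $\G_N$ would lift to one in $\G_1$, contrary to Lemma~\ref{lem:universal}.
\end{proof}

It remains to control the full automorphism group.

\begin{lemma}\label{lem:aut}
If $N\leq N_0$ is admissible, of finite index and not $\iota$-invariant, then $\Aut(\G_N)=G_N$.
\end{lemma}

\begin{proof}
A $g$-cycle has odd weight divisible by $g$, and so is directed. Since $s\geq 2$, every $2$-arc lies on a $g$-cycle. Thus a path of length $2$ has no turn if and only if it lies on a $g$-cycle. By connectedness, each automorphism either preserves the orientation of all edges or reverses all of them. Let $A^+\geq G_N$ be the group of those preserving it.

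The $g$-arcs starting at $o_0$ correspond to the elements $x=a_{g-1}^{\epsilon_{g-1}}\cdots a_0^{\epsilon_0}$ with $\epsilon_i\in\{0,1\}$, the last vertex being $(0,H_0Nx)$. As $N\leq W'$, such a $g$-arc is closed only if $\epsilon_i=0$ for all $i\geq s$. So at most $2^s$ of them are closed. It follows that $G_N$ is transitive on closed $g$-arcs, and that some $(s+1)$-arcs lie on $g$-cycles while others do not. By Proposition~\ref{pro:MN}, $A^+=G_N$.

Suppose that an automorphism $\tau$ reverses the orientation. It normalizes $G_N$, and after multiplying it by an element of $G_N$ we may assume that $o_i^\tau=o_{1-s-i}$ for all $i$. Now $a_iN$ is the only nontrivial element of $G_N$ fixing $o_{i-s+1},\ldots,o_i$, so $\tau$ conjugates it to $a_{-i}N$. Hence $N$ is $\iota$-invariant, a contradiction.
\end{proof}

\begin{proposition}\label{pro:examples}
There are infinitely many tetravalent half-arc-transitive graphs of girth $g$ whose automorphism group is solvable and has vertex stabilizer $\ZZ_2^s$.
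\end{proposition}

\begin{proof}
Let $p$ be an odd prime, let $r_1,r_2$ be involutions generating $D_{2p}$, and let $\sigma\in D_{2p}\wr\ZZ_2$ interchange the two factors. Since $g\geq 2s+1$, no defining relation of $W$ links $a_0$ to $a_s$ or $a_{s+1}$. So there is a homomorphism $\varphi\colon W\to D_{2p}\wr\ZZ_2$ with
$$
\varphi(a_0)=(r_1,1),\qquad \varphi(a_s)=(r_2,r_2),\qquad \varphi(a_{s+1})=\sigma,
$$
which kills all other generators. Put $N=N_0\cap\bigcap_i\theta^i(\ker\varphi)$. Then $N$ is admissible and $W/N$ is a finite solvable group of order divisible by $p$.

Let $u=[(a_0a_s)^4,a_{s+1}]$. As $\varphi(a_0a_s)^4=((r_1r_2)^4,1)$, the element $\varphi(u)$ has order $p$. On the other hand, $\varphi$ kills
$$
\theta^i(\iota(u))=[(a_ia_{i-s})^4,a_{i-s-1}]
$$
for every $i$. This is clear if $\varphi$ kills one of the three generators involved. Otherwise $\{i,i-s,i-s-1\}=\{0,s,s+1\}$. The only consecutive residues in the latter set are $s$ and $s+1$, so $i-s=s+1$ and $i=0$, and it remains to note that $\varphi(a_0a_{s+1})$ has order $4$.

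Let $k=|W:N_0|$, a power of $2$. We have shown that $\iota(u)^k\in N$ and $u^k\notin N$, so Lemma~\ref{lem:aut} applies. Varying $p$ gives infinitely many graphs.
\end{proof}

An abelian stabilizer is elementary abelian by Proposition~\ref{pro:MN}. Combining Propositions~\ref{pro:abelian} and~\ref{pro:examples} with the result of Nedela and \v Sir\'a\v n~\cite{NS} for $s=1$, quoted in the Introduction, we obtain the following classification.

\begin{theorem}\label{the:abelian}
For an odd integer $g\geq 5$ and an abelian group $H$ the following are equivalent.
\begin{itemize}
\item[(i)] Some tetravalent graph of girth $g$ admits a half-arc-transitive group with vertex stabilizer $H$.
\item[(ii)] Infinitely many tetravalent half-arc-transitive graphs of girth $g$ have vertex stabilizer $H$.
\item[(iii)] $H\cong\ZZ_2^s$, where $1\leq s\leq\lfloor 3g/8\rfloor+1$.
\end{itemize}
Moreover, if $s=\lfloor 3g/8\rfloor+1$, then all $g$-cycles of every graph as in (i) are directed.
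\end{theorem}

Solvable half-arc-transitive groups on tetravalent graphs have abelian stabilizers (see~\cite[Theorem~5]{PP} or~\cite[Lemma~3.2]{Z25}). So $2^{\lfloor 3g/8\rfloor+1}$ is also the exact maximum of $|G_v|$ over all solvable groups $G$.

\section{Graphs with larger stabilizers}
\label{sec:large}

We now show that neither hypothesis of Theorem~\ref{the:abelian} can be omitted. For the parity of $g$ this is easy.

\begin{proposition}\label{pro:even}
For all $r\geq 2$ and $s\geq 1$, infinitely many tetravalent graphs of girth $2r$ admit a half-arc-transitive group with vertex stabilizer $\ZZ_2^s$.
\end{proposition}

\begin{proof}
Let $E=\la a_0,a_s\ra\times\la a_1,\ldots,a_{s-1}\ra\cong D_{2r}\times\ZZ_2^{s-1}$, where all $a_i$ are involutions. Put $H=\la a_0,\ldots,a_{s-1}\ra$ and form the HNN extension $\tilde G=\la E,t\mid a_i^t=a_{i+1}\ (0\leq i<s)\ra$. Let $X$ have vertices $Hx$ and oriented edges $Hx\to Htx$, for $x\in\tilde G$.

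By induction, $H\cap H^t\cap\cdots\cap H^{t^j}=\la a_j,\ldots,a_{s-1}\ra$ for $j\leq s$. So $X$ is tetravalent and $\tilde G$ is faithful and half-arc-transitive on it. The edges given by the elements $x$ of one right coset of $E$ form an alternating $2r$-cycle. These cycles and the vertices of $X$ are, respectively, the vertices and the edges of the Bass--Serre tree of $\tilde G$. Hence $X$ has no other cycles, and Lemma~\ref{lem:quot} applies.
\end{proof}

To obtain large nonabelian stabilizers we subdivide a graph from Section~\ref{sec:coxeter} and glue copies of it along alternating cycles.

\begin{proposition}\label{pro:nonabelian}
Let $k\geq 5$ and $n\geq 1$ be odd integers with $2n\leq 3kn/8+1$. Then infinitely many tetravalent graphs of girth $3kn$ admit a half-arc-transitive group with vertex stabilizer $D_8^n\times\ZZ_2^{(k-1)n}$, of order $2^{(k+2)n}$.
\end{proposition}

\begin{proof}
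Put $m=kn$ and apply Section~\ref{sec:coxeter} with $m$ and $2n$ in place of $g$ and $s$. Let $Y=\G_{N_0}$ and $Q=W/N_0$. Thus $Y$ has girth $m$ and $Q$ is a finite $2$-group.
\smallskip

{\em The groups.} Let $K\cong\ZZ_2^m$ have basis $\varepsilon_i$, $i\in\ZZ_m$, and let $c_i$ be the product of all $\varepsilon_j$ with $j\equiv i\pmod n$. For $u\in Q$ let $u_i\in\ZZ_2$ be the exponent sum of $a_i$ in $u$. The rule
$$
(u,x)(v,y)=\Bigl(uv,\ xy\prod_{i\in\ZZ_m}c_i^{\,u_iv_{i+n}}\Bigr)
$$
defines a central extension $P$ of $Q$ by $K$, on which $\theta$ acts with $\varepsilon_i\mapsto\varepsilon_{i+1}$. Write $a_i$ for $(a_i,1)$. These elements are involutions, $[a_i,a_{i+n}]=c_i$, and $[a_i,a_{i+j}]=1$ for all other $j$ with $0<j<2n$. The group $L=P\rtimes\la\theta\ra$ acts on $Y$ with kernel $K$, and
$$
L_{o_0}=\la K,a_0,\ldots,a_{2n-1}\ra\cong D_8^n\times\ZZ_2^{m-n}.
$$
The edge $o_0o_1$ has stabilizer $A=\la K,a_1,\ldots,a_{2n-1}\ra$. The alternating cycle through it has setwise stabilizer $B=\la A,a_0,a_{2n}\ra$, and its length $2r=|B:A|$ is a power of $2$.

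Modulo the normal subgroup $Q'\times 1$ of $P$, the image of $B$ is presented by the following relations: $K$ is central, $a_0,\ldots,a_{2n}$ are involutions, $[a_i,a_{i+n}]=c_i$ for $0\leq i\leq n$, and all other pairs of them commute. Hence there is a homomorphism $\psi\colon B\to\mathrm{Sym}(4)$ with
$$
\psi(a_0)=\psi(a_{2n})=(1\,2),\qquad \psi(a_n)=(1\,3)(2\,4),\qquad \psi(\varepsilon_0)=(1\,2)(3\,4),
$$
which kills the other $a_i$ and $\varepsilon_j$. Since $c_0=c_n$, the subgroup $V=\la a_n,c_0\ra$ is normal in $B$, and $\psi$ identifies it with the Klein four-group in $\mathrm{Alt}(4)$. So $B=V\rtimes S$, where $S=\psi^{-1}(\la(1\,2)\ra)$. Therefore $B$ has index $3$ in $E=\mathrm{Alt}(4)\rtimes S$, where $S$ acts through $\psi$ by conjugation. We set $\tilde G=L*_BE$.
\smallskip

{\em The graph.} Obtain $Y'$ from $Y$ by replacing each edge $u\to v$ by a path $u\to u'\leftarrow v'\to v$, and call the original vertices {\em branch vertices}. The alternating cycle through $o_0o_1$ becomes an alternating $6r$-cycle $\Sigma$. Its orientation-preserving automorphisms form a dihedral group $\la\rho\ra\rtimes(B/A)$, regular on its edges, where $\rho$ is the rotation by $2r$ steps.

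An element $x\in B$ inverts $\rho$ if and only if $\psi(x)$ is odd, as one checks on $A$, $a_0$ and $a_{2n}$. So the action of $B$ on $\Sigma$ extends to an edge-transitive action of $E$, in which $\mathrm{Alt}(4)/V$ acts as $\la\rho\ra$.

Let $T$ be the Bass--Serre tree of $\tilde G$. Place a translate of $Y'$ at each coset of $L$ and a translate of $\Sigma$ at each coset of $E$, and glue them along the edges of $T$ by the translates of the $B$-equivariant inclusion $\Sigma\subset Y'$. The result is a connected oriented graph $X$ on which $\tilde G$ acts edge-transitively.

Each alternating cycle of a copy of $Y'$ is shared by exactly three copies, whose branch vertices on it differ by the powers of $\rho$. As $3$ does not divide $2r$, every vertex of $X$ is a branch vertex of exactly one copy. It follows that $X$ is tetravalent, that $\tilde G$ is vertex-transitive, and that $\tilde G_{o_0}=L_{o_0}$.

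The kernel $J$ of this action is thus a $\theta$-invariant subgroup of $K$. If $J\neq 1$, it contains an element $c_0x$ with $x\in K\cap\ker\psi$. The conjugate of $c_0x$ by a $3$-cycle of $\mathrm{Alt}(4)$ lies in $a_nK$, contradicting $J\leq K$. So the action is faithful.
\smallskip

{\em The girth.} The copies of $Y'$ have girth $3m$. Let $C$ be a cycle of $X$ contained in none of them. Where $C$ passes from one alternating cycle to another, it does so at a branch vertex of some copy, and we mark that copy. At least two copies are marked. Let $Y_1,Y_2$ be two leaves of the subtree of $T$ spanned by the marked copies, and let $\Sigma_i$ be the neighbor of $Y_i$ in this subtree.

Then $C$ contains a path $P_i$ in $Y_i$ which joins two branch vertices of $Y_i$ on $\Sigma_i$ and uses no edge of $\Sigma_i$. The paths $P_1$ and $P_2$ have no common edge. Each is the subdivision of a path in $Y$ whose ends lie on one alternating cycle and whose first edge does not.

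The stabilizer of an edge of an alternating cycle of $Y$ fixes that cycle. As $L$ is transitive on $2$-arcs, this stabilizer also interchanges the two remaining edges at any vertex of the cycle. So our path in $Y$ has a different image with the same ends, and hence has length at least $m/2$. Thus $C$ has length at least $3m$. So $X$ has girth $3m$, and Lemma~\ref{lem:quot} completes the proof.
\end{proof}

Let $M(g)$ be the supremum of $\log_2|G_v|$ over all half-arc-transitive groups $G$ on tetravalent graphs of girth $g$. Theorem~\ref{the:odd} gives $M(3)=2$, and $M(5)=2$ by~\cite{AS}. Collecting the results of Sections~\ref{sec:upper}--\ref{sec:large}, with $(k,n)=(5,1)$ and with $k=7$ in Proposition~\ref{pro:nonabelian}, we obtain the following.

\begin{theorem}\label{the:M}
The number $M(g)$ is finite if and only if $g$ is odd, and in that case
$$
\lfloor 3g/8\rfloor+1\leq M(g)\leq 3(g+1)/4.
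$$
The first inequality is an equality for $g\in\{3,5,7\}$. It is strict for $g=15$, where $M(g)\geq 7$, and for all odd multiples $g$ of $21$, where $M(g)\geq 3g/7$.
\end{theorem}

Our methods do not decide the following question, whose answer lies between $3/7$ and $3/4$.

\begin{question}
What is the limit superior of $M(g)/g$ as $g$ runs through the odd integers?
\end{question}

\section{An application: graphs of girth $5$}

The case $g=5$, $s=2$ of Proposition~\ref{pro:examples} settles the existence part of~\cite[Question~6.8]{AS}. That question also asks for the smallest example, which we do not determine.

\begin{corollary}\label{cor:Q1}
There are infinitely many tetravalent half-arc-transitive graphs of girth $5$ with vertex stabilizers of order $4$.
\end{corollary}

To answer~\cite[Question~6.9]{AS} we need two known results. The first is contained in~\cite[Theorem~5.5, Propositions~6.1 and~6.3, Corollary~6.2]{AS}. Let $G$ be half-arc-transitive on a tetravalent graph of girth $5$ other than the Doyle--Holt graph and the Rose window graph $\mathrm{R}_{12}(5,2)$. Then every $5$-cycle is directed and has a {\em shunt} in $G$, that is, an element rotating it by one step. Each $2$-arc lies on at most one $5$-cycle. Finally $|G_v|\leq 4$, and $|G_v|=2$ if each edge lies on only one $5$-cycle.

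The second is that a solvable vertex stabilizer of an arc-transitive group on a connected pentavalent graph is one of $\ZZ_5$, $D_{10}$, $D_{20}$, $F_{20}$, $F_{20}\times\ZZ_2$ and $F_{20}\times\ZZ_4$, where $F_{20}$ is the Frobenius group of order $20$ (see~\cite{ZF}).

\begin{theorem}\label{the:Q2}
A tetravalent graph $\G$ of girth $5$ admits at most two half-arc-transitive groups of automorphisms. If it admits at least one, then $|\Aut(\G)_v|\leq 8$.
\end{theorem}

\begin{proof}
Put $A=\Aut(\G)$ and let $G\leq A$ be any half-arc-transitive subgroup. For the Doyle--Holt graph $|A_v|=2$, so $G=A$.

For $\mathrm{R}_{12}(5,2)$ the group $A$ is regular on ordered pairs of adjacent vertices (see~\cite[Section~5]{AS}). Thus $|A_v|=4$ and $A=\la A_v,z\ra$, where $z$ reverses an edge at $v$. Then $G$ is the kernel of a homomorphism $A\to\ZZ_2$ which is nontrivial both on $z$ and on $A_v$. If there were three such homomorphisms, then $A_v\cong\ZZ_2^2$ and their sum would vanish on $A_v$ but not on $z$. This would make $\G$ bipartite. We may now exclude these two graphs.

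Suppose that each edge lies on two $5$-cycles, a case already discussed in~\cite[Section~6]{AS}. A path of length $2$ then has no turn if and only if it lies on a $5$-cycle. So the orientation is independent of $G$, up to reversal. The group $A^+$ preserving it has index at most $2$ in $A$, and $|A^+_v|\leq 4$. Each $5$-cycle has a unique forward shunt in $A^+$. These shunts lie in $G$, and by connectedness they generate a vertex- and edge-transitive group $S$. Since $|A^+:S|\leq 2$, we get $G\in\{S,A^+\}$.

Suppose finally that each edge lies on one $5$-cycle. Then $A_v$ preserves a partition of the edges at $v$ into two pairs, so by connectedness it is a $2$-group. Two edge-disjoint $5$-cycles of $\G$ share at most one vertex. Hence the intersection graph of the $5$-cycles is connected and pentavalent, and its edges correspond to the vertices of $\G$. The group $A$ acts on it faithfully and arc-transitively.

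Fix a $5$-cycle $C$ through $v$. Its setwise stabilizer $A_C$ has a normal $2$-subgroup with quotient $\ZZ_5$ or $D_{10}$. By the list above, $A_C$ is $\ZZ_5$, $D_{10}$ or $D_{20}$. In particular it has a unique subgroup $P$ of order $5$. The group $B=A_C\cap A_v$ has order at most $4$ and index $2$ in $A_v$, so $|A_v|\leq 8$.

Now $P\leq G$, and $G_v=\la z\ra$ for an involution $z\in A_v\setminus B$. By connectedness $G=\la P,z\ra$. It therefore suffices to show that the coset $zB$ contains at most two involutions. This is clear unless $A_C\cong D_{20}$. In that case $B\cong\ZZ_2^2$ contains the central involution $y$ of $A_C$. If $z$ commuted with $y$, then $y$ would centralize $G$ and fix every vertex, which is impossible. So $z$ centralizes exactly two elements of $B$, and $zB$ contains exactly two involutions.
\end{proof}

\end{document}
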